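\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}_S}
\newcommand{\cB}{\mathcal{B}_S}
\newcommand{\cC}{\mathcal{C}_S}
\newcommand{\cD}{\mathcal{D}_S}
\newcommand{\flip}{\mathsf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tint}{T\Sigma^{\mathrm{Int}}}
\newcommand{\dg}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
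\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Integrable deformations of massive quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a factorising S-matrix, in general non-diagonal, and the space $\cF$ of local fields defined by its form factor equations. A scalar field is an integrable deformation if its commutators with the local integrals of motion are total derivatives. Smirnov and Zamolodchikov found infinitely many such fields, the generalised $T\bar T$ operators $X_s$, and predicted that they span all integrable deformations up to a finite dimensional space. We prove this for regular S-matrices without bound states, under a decay condition at large rapidity. More precisely, modulo total derivatives, integrable deformations correspond exactly to shifts of the vacuum energy, shifts of the mass, and classes of solutions of the linearised bootstrap equations. A field that preserves the integral of spin three preserves all the others. We obtain explicit bases for the sinh-Gordon model, the neutral sector of the repulsive sine-Gordon model and the singlet sector of the $O(N)$ sigma model.
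\end{abstract}

\maketitle

\section{Introduction}

A massive quantum field theory in two dimensions is integrable when it has infinitely many commuting local integrals of motion $I_s$. Its scattering is then elastic and is determined by the two-particle S-matrix $S(\theta)$ \cite{ZZ79}. Local fields are recovered from $S$ by the form factor bootstrap \cite{KW78,Smi92}, where a field is the sequence of its matrix elements between the vacuum and the $n$-particle states.

Smirnov and Zamolodchikov \cite{SZ17} proposed to study the set $\Sigma^{\mathrm{Int}}$ of integrable theories as a geometric object. Its tangent space $\Tint$ at a given theory consists of the scalar local fields, modulo total derivatives, which preserve the integrals of motion when added to the action. They showed that it contains a field $X_s$, bilinear in conserved currents, for each positive spin $s$ of an integral of motion. The first of these is the operator $T\bar T$; see also \cite{CNST16}. They further predicted that the $X_s$, together with finitely many other fields, span $\Tint$ \cite[Section 1]{SZ17}. A related completeness conjecture, for a wider class of deformations, appears in \cite{DDY22}.

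The prediction is supported by a count on the side of the S-matrix. The Yang--Baxter equation typically leaves finitely many parameters and a scalar factor, and the variations $\delta S\propto\sinh(s\theta)S$ of this factor are generated by the $X_s$ \cite[Section 7]{SZ17}. To turn the count into a statement about fields one needs two further facts. An integrable field that changes neither the spectrum nor $S$ must be a total derivative, and every allowed variation of $S$ must come from a local field. Both involve all particle numbers at once, and we are not aware of a proof for any interacting theory.

We prove them here for all \emph{admissible} S-matrices (Definition \ref{def:S}). Our results are the following.
\begin{enumerate}
\item Every solution of the form factor equations up to a given particle number extends to a full solution, and the freedom at each step is a projective module over symmetric Laurent polynomials (Theorems \ref{thm:algebraic} and \ref{thm:extension}). Conserved local currents exist for all odd spins (Proposition \ref{prop:currents}).
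\item There is an isomorphism
\[
\Tint\cong\CC\one\oplus\CC\Theta\oplus\cT/\cB,
\]
where $\Theta$ shifts the mass, $\cT$ is the space of solutions of the linearised unitarity, crossing and Yang--Baxter equations, and $\cB$ consists of the changes of basis (Theorem \ref{thm:main}).
\item A scalar field that preserves $I_3$ preserves every $I_s$ (Theorem \ref{thm:main}).
\item The $X_s$ are linearly independent and span a subspace of finite codimension, as predicted (Corollary \ref{cor:SZ}).
\item Besides $\one$ and $\Theta$, the only additional direction for the sinh-Gordon model, and for neutral fields of the repulsive sine-Gordon model, is the change of coupling. For singlet fields of the $O(N)$ sigma model there is none (Theorem \ref{thm:examples}).
\end{enumerate}

Several ingredients have a history. Filtering fields by their first nonzero form factor is the standard way to count them \cite{CM90,Kou95}. For the $SU(2)$ Thirring and sine-Gordon models, extension theorems were proved in \cite{Nak04,JMMT04} for solutions given by hypergeometric integrals, which conjecturally exhaust all solutions. The action of the integrals of motion on such solutions was studied in \cite{BBS97}. The formula expressing $\delta S$ through a four-particle form factor belongs to form factor perturbation theory \cite{DMS96}. That form factor was computed for $X_s$ in the sine-Gordon and sinh-Gordon models in \cite{SZ17,LP16}. Point (3) is an infinitesimal relative of Parke's theorem \cite{Par80}.

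Our argument needs no integral representation. We regard form factors as sections of a vector bundle, which is algebraic by a theorem of Mochizuki. At fixed particle number the integrals of motion then define a Koszul complex, and its homotopies can be perturbed to act on full sequences. The obstructions relevant to $\Tint$ involve at most six particles, and we compute them. The one with six particles is the linearised Yang--Baxter equation.

The scope of the result is as follows. We treat one multiplet of particles without bound states, so the attractive sine-Gordon regime is not covered. A local field is a solution of the form factor equations with exponential bounds at each particle number. As in the counting results just quoted, no uniformity in the particle number is required, and convergence of correlation functions is not addressed.

Section \ref{sec:prelim} collects preliminaries. We describe the space of local fields in Section \ref{sec:fields} and study the complex of the integrals of motion in Section \ref{sec:homotopies}. The tangent space is computed in Section \ref{sec:tangent}.

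\section{Preliminaries}\label{sec:prelim}

\subsection{Basics on factorised scattering}
Let $V$ be a finite dimensional Hermitian space and $C\in V\otimes V$ a symmetric nondegenerate tensor. Denote by $\flip$ the flip of $V\otimes V$. Subscripts indicate tensor factors, $\theta_{ij}=\theta_i-\theta_j$, and $S_{ij}$ without an argument means $S_{ij}(\theta_{ij})$. The \emph{physical strip} is $0\le\Im\theta\le\pi$.

\begin{definition}\label{def:S}
An \emph{admissible S-matrix} is a bounded holomorphic function $S$ on a strip $-\delta<\Im\theta<\pi+\delta$, with values in $\End(V\otimes V)$, such that:
\begin{enumerate}
\item for real rapidities it satisfies
\begin{align}
S_{12}(\theta)S_{21}(-\theta)&=1,\label{e:U}\\
S_{13}(\ii\pi-\theta)C_{12}&=S_{32}(\theta)C_{12},\label{e:C}\\
S_{12}S_{13}S_{23}&=S_{23}S_{13}S_{12};\label{e:YB}
\end{align}
\item $S(\theta)$ is unitary for real $\theta$, and $S$ is regular, i.e.\ $S(0)=-\flip$;
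\item $S'(\theta)=O((1+|\theta|)^{-2})$ for $|\Im\theta|<\delta$.
\end{enumerate}
\end{definition}

The crossing relation \eqref{e:C} is an identity of maps $V\to V^{\otimes3}$. By (3), $S$ has unitary limits at both ends of the real axis. By Vitali's theorem they are attained uniformly in the physical strip. Hence the number $\nu$ of common zeros of the entries of $S$ in that strip, counted with multiplicity, is finite.

\begin{definition}[Variations of $S$]
Let $\cD$ be the space of $\End(V\otimes V)$-valued functions $\dot S$, holomorphic near the physical strip and of at most exponential growth on it, which solve the linearisations of \eqref{e:U} and \eqref{e:C} at $S$. We also define:
\begin{enumerate}
\item the subspace $\cT\subset\cD$ of solutions of the linearisation of \eqref{e:YB};
\item the subspace $\cB\subset\cT$ of commutators $[S,A_1+A_2]$, where $A\in\End V$ satisfies $(A_1+A_2)C_{12}=0$;
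\item the span $\cC\subset\cT$ of the functions $\sinh(s\theta)S(\theta)$, for $s=1,3,5,\dots$
\end{enumerate}
\end{definition}

The next lemma is the linear form of the familiar fact that a regular R-matrix is determined by its Hamiltonian.

\begin{lemma}\label{lem:taylor}
Let $\dot S$ solve the linearisation of \eqref{e:YB} near $\theta=0$. Then $\dot S(0)$ is a multiple of $S(0)$. If the class $H(\dot S)$ of $(S^{-1}\dot S)'(0)$ in $\End(V\otimes V)/\CC$ vanishes, then $\dot S=\phi S$ for a scalar function $\phi$.
\end{lemma}
\begin{proof}
Every $\phi S$ is a solution, so we may assume that $S^{-1}\dot S$ is traceless. If it is nonzero, let $r\theta^k$ be its leading term. The matrix $\check R=-\flip S$ satisfies $\check R(0)=1$ and
\[
\check R_{12}(u)\check R_{23}(u+v)\check R_{12}(v)=\check R_{23}(v)\check R_{12}(u+v)\check R_{23}(u).
\]
The lowest order of the linearised equation is $(u^k+v^k-(u+v)^k)(r_{12}-r_{23})=0$. For $k\ne1$ this makes $r$ scalar, which is impossible. Thus $k=1$, and both claims follow.
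\end{proof}

\begin{proposition}\label{prop:CDD}
We have $\cC\cap\cB=0$ and $\dim\cT/\cC\le(\dim V)^4-1+\nu$. If $\nu=0$, every element of $\cT$ of the form $\phi S$ lies in $\cC$.
\end{proposition}
\begin{proof}
The first claim holds because $S^{-1}[S,A_1+A_2]$ is traceless. Elements of $\ker H\subset\cT$ have the form $\phi S$, where $\phi$ is meromorphic on the physical strip with poles bounded by the zeros of $S$. At most $\nu$ linear conditions make $\phi$ holomorphic there. The linearised equations say that $\phi(-\theta)=-\phi(\theta)$ and $\phi(\ii\pi-\theta)=\phi(\theta)$. Then $\phi$ extends to an entire, $\ii\pi$-antiperiodic function of exponential growth. It is a Laurent polynomial in $e^\theta$ with odd powers only and, being odd, a combination of the $\sinh s\theta$.
\end{proof}

\subsection{Basics on vector bundles}
We use the following extension theorem; see also \cite{FFO26} for an exposition.

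\begin{theorem}[{\cite[Theorem 21.3.1]{Moc11}}]\label{thm:mochizuki}
Let $D$ be a simple normal crossing divisor in a complex manifold $X$, and $(E,h)$ a Hermitian holomorphic bundle on $X\setminus D$. Suppose that near each point of $D$, in coordinates with $D=\{z_1\cdots z_l=0\}$, the curvature of $h$ is bounded with respect to $h$ and
\[
\sum_{c\le l}\frac{|dz_c|^2}{|z_c|^2\log^2|z_c|}+\sum_{c>l}|dz_c|^2 .
\]
Then the holomorphic sections with $|f|_h=O(|z_1\cdots z_l|^{-\varepsilon})$ for every $\varepsilon>0$ form a locally free sheaf on $X$.
\end{theorem}

\begin{lemma}\label{lem:glue}
Consider finitely many smooth, pairwise transverse hypersurfaces in a smooth affine variety, whose triple intersections have codimension at least three. Sections of an algebraic vector bundle on these hypersurfaces that agree on pairwise intersections are restrictions of one global section.
\end{lemma}
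\begin{proof}
The sections glue on the union $Z$ away from the triple intersections. These have codimension at least two in $Z$, which is Cohen--Macaulay, so the glued section extends to $Z$. It lifts to the ambient variety because that is affine.
\end{proof}

\subsection{Basics on Koszul complexes}
Let $(p_s)_{s\in\Lambda}$ be commuting operators on a vector space $M$. Denote by $K^j_\Lambda(M)$ the space of all alternating functions $\Lambda^j\to M$, with differential $d=p\wedge{}$, that is
\[
dc(s_0,\dots,s_j)=\sum_a(-1)^ap_{s_a}c(s_0,\dots,\widehat{s_a},\dots,s_j).
\]

\begin{lemma}\label{lem:koszul}
Let $M$ be a projective module over a commutative $\CC$-algebra $R$, and let $p_s\in R$ generate the ideal $\mathfrak j$. If $\mathfrak j=R$, then $K_\Lambda(M)$ is exact. If $\mathfrak j$ is generated by a regular sequence $(p_s)_{s\in\Lambda_0}$ of length $\ell$, then:
\begin{enumerate}
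\item the complex is exact in degrees below $\ell$;
\item every cocycle with values in $\mathfrak jM$ is a coboundary;
\item every element of $M$ is the value on $\Lambda_0$ of an $\ell$-cocycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K^j_\Lambda(M)=\Hom_R(\bigwedge^jL,M)$ with $L$ free on $\Lambda$, and view $p$ as a linear form on $L$. If $p(q)=1$, contraction with $q$ is a contracting homotopy. In the second case, modify the basis vectors outside $\Lambda_0$ by combinations of those in $\Lambda_0$, so that they lie in $\ker p$. The complex becomes a product of shifted copies of $K_{\Lambda_0}(M)$, indexed by the finite subsets of $\Lambda\setminus\Lambda_0$. The only cohomology of $K_{\Lambda_0}(M)$ is $M/\mathfrak jM$, in degree $\ell$.
\end{proof}

\section{Local fields of a factorising S-matrix}\label{sec:fields}

From now on $S$ is admissible. The exchange and cyclicity axioms for form factors constitute a Riemann--Hilbert problem \cite{Smi92}. We encode it in a vector bundle, and then add the residue axiom.

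\subsection{The form factor bundle}
Let $T_n=(\CC^*)^n$, with coordinates $x_i=e^{\theta_i}$. The \emph{wall} $(i,j)$ is the set where $x_i/x_j>0$, and $\theta_{ij}$ now denotes the principal value of $\log(x_i/x_j)$. Near any point the walls cut $T_n$ into \emph{local chambers}. These correspond to total orders on each set of labels whose variables have a common argument at that point.

\begin{definition}
A holomorphic section of $E_n$ is a holomorphic $V^{\otimes n}$-valued function $F$ on the complement of the walls with two properties. Its restriction to each local chamber extends holomorphically to a neighbourhood of the point; we call this extension a \emph{branch}. The branches of two local chambers separated only by the wall $(i,j)$ satisfy
\begin{equation}\label{e:jump}
F_+=S_{ij}F_-,
\end{equation}
where $+$ is the side $\Im\theta_{ij}>0$. A section is \emph{tempered} if it is bounded by a constant times a power of $\prod_i(|x_i|+|x_i|^{-1})$.
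\end{definition}

By \eqref{e:U} and \eqref{e:YB}, the product of the factors \eqref{e:jump} along a sequence of adjacent local chambers depends only on its ends. So $E_n$ is a holomorphic vector bundle, and each branch is a local trivialisation. The group $\mathfrak S_n$ acts on it by permuting variables and tensor factors together. A symmetric section, restricted to $\Im\theta_1>\dots>\Im\theta_n>\Im\theta_1-2\pi$, is a solution of the exchange and cyclicity axioms in their usual form.

Let $M_n$ be the space of symmetric tempered holomorphic sections. It is a module over the ring of symmetric Laurent polynomials
\[
R_n=\CC[e_1,\dots,e_{n-1},e_n^{\pm1}],
\]
where the $e_k$ are the elementary symmetric polynomials. We set $M_0=\CC$.

\begin{theorem}\label{thm:algebraic}
The bundle $E_n$ has an algebraic structure whose algebraic sections, over $T_n$ or over any translate of a subtorus, are exactly the tempered holomorphic ones. The $R_n$-module $M_n$ is finitely generated and projective.
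\end{theorem}
\begin{proof}
We first construct a metric. Fix $\eta>0$ with $8n\eta<\min(\delta,1)$. Given angles $\varphi_i$, let $U=\{|\arg x_i-\varphi_i|<2\eta\}$. Group the labels into \emph{clusters}, the classes of the equivalence relation generated by $|\varphi_i-\varphi_j|<4\eta$. Only walls inside a cluster meet $U$, and inside a cluster $|\Im\theta_{ij}|<\delta/2$ on $U$. Thus every choice $o$ of total orders on the clusters trivialises $E_n|_U$. The transition from $o$ to $o'$ is a product of factors $S_{ij}$, one for each pair that they order differently. Let $h_o$ be the standard metric in the trivialisation $o$.

Take independent random variables $\xi_i$ with a common smooth density supported in $(-\eta,\eta)$. Where $|\arg x_i-\varphi_i|<\eta$ for all $i$, set
\[
h=\sum_o\chi_oh_o,
\]
with $\chi_o(x)$ the probability that the numbers $\arg x_i+\xi_i$ are ordered by $o$. This does not depend on $\varphi$. Indeed, $h(x)$ is the expectation of the standard metric in the branch at $(x_ie^{\ii\xi_i})_i$, continued back to $x$. In each trivialisation, $h$, $h^{-1}$ and their first two derivatives in the $\theta_i,\bar\theta_i$ are bounded. In particular, temperedness can be measured with $h$.

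Next we estimate the curvature $\Omega$. Split the labels into two sets $A$ and $B$, and suppose that $|\Re\theta_{ab}|\ge t\ge0$ for $a\in A$, $b\in B$. Let $\bar o$ agree with $o$ on $A$ and on $B$, and put $A$ before $B$ in each cluster. The transition from $o$ to $\bar o$ involves only factors $S_{ab}^{\pm1}$. By Definition \ref{def:S} and Cauchy's estimates, each is within $O((1+t)^{-2})$ of a unitary matrix and has first two derivatives of that size. Hence
\[
h=h'+O((1+t)^{-2})\quad\text{in }C^2,\qquad h'=\sum_o\chi_oh_{\bar o}.
\]
Both the law of $\bar o$ and the transitions between orders of the form $\bar o$ depend only on differences inside $A$ and inside $B$. In such a trivialisation $h'$ is therefore annihilated by $\partial_A=\sum_{a\in A}\partial/\partial\theta_a$. From $\Omega=\bar\partial(h^{-1}\partial h)$ we get, for all $j$,
\begin{equation}\label{e:curv}
\Omega(\partial_A,\partial/\partial\bar\theta_j)=O((1+t)^{-2}).
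\end{equation}

Compactify $T_n$ by the permutohedral variety. This is a smooth projective toric variety with charts $z_c=x_{\sigma(c-1)}/x_{\sigma(c)}$, $1\le c\le n$, where $x_0=1$ and $\sigma$ permutes $\{0,\dots,n\}$. The index $c$ cuts the list $\sigma(0),\dots,\sigma(n)$ into two blocks. If $A$ is the block without $0$, then $z_c\partial/\partial z_c=\pm\partial_A$, and on bounded parts of the chart \eqref{e:curv} applies with $1+t$ comparable to $t_c=1+|\log|z_c||$. By Hermitian symmetry,
\[
\Omega\big(z_c\partial_{z_c},\overline{z_{c'}\partial_{z_{c'}}}\big)=O\big(\min(t_c^{-2},t_{c'}^{-2})\big)=O(t_c^{-1}t_{c'}^{-1}).
\]
This is the hypothesis of Theorem \ref{thm:mochizuki}. By GAGA the extended bundle is algebraic. Its algebraic sections over $T_n$ are those with poles of finite order at the boundary, that is, the tempered ones.

The same applies to the dual bundle, so tempered sections of $E_n^*$ span every fibre. They are algebraic functionals on $E_n$, because a tempered holomorphic function on a torus is a Laurent polynomial. For the same reason, a tempered section over a translate $Y$ of a subtorus pairs with them to algebraic functions, and so is algebraic. Conversely, algebraic sections over $Y$ extend to $T_n$ and are tempered.

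Finally, the algebraic sections form a finitely generated projective module over $\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$, which is free of finite rank over $R_n$. Averaging over $\mathfrak S_n$ exhibits $M_n$ as a direct summand.
\end{proof}

\subsection{Kinematic residues}
Let $Z_{ij}=\{x_i+x_j=0\}$, with transverse coordinate $\epsilon_{ij}=\log(-x_i/x_j)$. At a point of $Z_{ij}$ off the walls, list the labels in one of the two half planes bounded by the line through $x_i$ and $x_j$:
\[
0<\arg(x_i/x_{a_1})<\dots<\arg(x_i/x_{a_q})<\pi .
\]
For a section $f$ of $E_{n-2}$ in the labels other than $i,j$, define
\begin{equation}\label{e:iota}
\iota_{ij}f=S_{ia_1}\cdots S_{ia_q}\,(C_{ij}\otimes f),\qquad \rho_{ij}=\iota_{ij}-\iota_{ji}.
\end{equation}

\begin{lemma}\label{lem:iota}
The map $\iota_{ij}$ is an algebraic bundle map from the pullback of $E_{n-2}$ to $E_n|_{Z_{ij}}$. For distinct $i,j,k,l$ we have $\rho_{ij}\rho_{kl}=\rho_{kl}\rho_{ij}$ on $Z_{ij}\cap Z_{kl}$.
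\end{lemma}
\begin{proof}
We check \eqref{e:jump}. When a label $a$ enters the half plane past $x_i$, the factor $S_{ia}$ appears on the left, as required. When it enters past $x_j$, the factor $S_{ia}(\ii\pi-\theta_{aj})$ appears next to $C_{ij}$. By \eqref{e:C} it can be replaced by $S_{aj}$, which commutes with the other factors. When two labels cross inside the half plane, we use $S_{ia}S_{ib}S_{ab}=S_{ab}S_{ib}S_{ia}$. When they cross outside, $S_{ab}$ commutes with all factors. So $\iota_{ij}$ is holomorphic. It is bounded, hence algebraic by Theorem \ref{thm:algebraic}.

Since $Z_{ij}\cap Z_{kl}$ is connected, it suffices to prove $\iota_{ij}\iota_{kl}=\iota_{kl}\iota_{ij}$ on an open subset. Take the one where the arguments decrease cyclically in the order $i,k,j,l$, followed by all other labels. There the two sides are $S_{ik}C_{ij}C_{kl}$ and $S_{kj}C_{ij}C_{kl}$, which agree by \eqref{e:C}.
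\end{proof}

Put $\Delta_n=\prod_{i<j}(x_i+x_j)$.

\begin{definition}[Local fields]\label{def:fields}
A \emph{local field} is a sequence $F=(F_n)_{n\ge0}$ with $F_n\in\Delta_n^{-1}M_n$ and
\begin{equation}\label{e:res}
(\epsilon_{ij}F_n)|_{Z_{ij}}=\rho_{ij}F_{n-2}\qquad\text{for all }i\ne j.
\end{equation}
It has \emph{spin} $\sigma\in\mathbb Z$ if $F_n(tx)=t^\sigma F_n(x)$ for all $n$. We denote by $\cF$ the space of local fields, and by $\cF^{\ge n}$ the subspace where $F_k=0$ for $k<n$.
\end{definition}

\begin{remark}[Comparison with the usual axiom]
When the arguments decrease in the order $1,\dots,n$, the right hand side of \eqref{e:res} for the pair $(1,2)$ is $(1-S_{23}\cdots S_{2n})C_{12}F_{n-2}$. This is the annihilation pole axiom of \cite{Smi92}. Its conventional constant $\kappa$ has been absorbed by dividing $F_n$ by $\kappa^{n/2}$.
\end{remark}

The identity field $\one$ has $F_0=1$ and $F_n=0$ otherwise. Every field is the sum of an \emph{even} and an \emph{odd} field, according to the parity of $n$. Averaging $t^{-\sigma}F(tx)$ over $|t|=1$ projects $\cF$ onto the fields of spin $\sigma$.

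\begin{theorem}[Extension of form factors]\label{thm:extension}
Every finite sequence $F_0,\dots,F_{n-1}$ satisfying the conditions of Definition \ref{def:fields} extends to a local field. The map $F\mapsto F_n$ induces an isomorphism $\cF^{\ge n}/\cF^{\ge n+1}\cong M_n$.
\end{theorem}
\begin{proof}
In terms of $G_k=\Delta_kF_k$, equation \eqref{e:res} prescribes the restriction of $G_n$ to $Z_{ij}$ to be
\[
G^{ij}=x_i\prod_{a\ne i,j}(x_a^2-x_i^2)\,\rho_{ij}G_{n-2}.
\]
This is an algebraic section, and $G^{ij}=G^{ji}$. Both $G^{ij}$ and $G^{jk}$ vanish on $Z_{ij}\cap Z_{jk}$. For distinct $i,j,k,l$, the equation for $G_{n-2}$ shows that on $Z_{ij}\cap Z_{kl}$
\[
G^{ij}=x_ix_k(x_i^2-x_k^2)^2\prod_{a\ne i,j,k,l}(x_a^2-x_i^2)(x_a^2-x_k^2)\,\rho_{ij}\rho_{kl}G_{n-4}.
\]
This equals $G^{kl}$ by Lemma \ref{lem:iota}. Any three of the linear forms $x_i+x_j$ are independent, so Lemma \ref{lem:glue} gives a section with these restrictions. Its average over $\mathfrak S_n$ is the required $G_n$, and we continue by induction.

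If $F_{n-2}=0$, the condition on $G_n$ is divisibility by $\Delta_n$, that is, $F_n\in M_n$. This gives the second claim.
\end{proof}

\subsection{Diagonal values}
For $n=2m$ we use the labels $1,\dots,m,1',\dots,m'$ and the coordinates
\[
x_k=e^{\theta_k},\qquad x_{k'}=-e^{\theta_k+\epsilon_k}.
\]
We work near $\epsilon=0$ and distinct real $\theta_k$, in the branch where the arguments decrease in the order $1',\dots,m',m,\dots,1$. Put $\bC=C_{1'1}\cdots C_{m'm}$. Identify $\End(V^{\otimes m})$ with $V^{\otimes2m}$ by $f\mapsto f\bC$, where $f$ acts on the unprimed factors.

\begin{definition}
The \emph{diagonal value} $\dg g$ of $g\in M_{2m}$ is the value of this branch at $\epsilon=0$. It is an $\End(V^{\otimes m})$-valued function of $\theta_1,\dots,\theta_m$.
\end{definition}

\begin{lemma}\label{lem:rho}
Let $f$ act on the unprimed factors other than $k$. At $\epsilon=0$ the map $\rho_k:=\rho_{k'k}$ is
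\[
\rho_kf=U_k^{-1}fU_k-W_kfW_k^{-1},
\]
where $U_k=S_{km}\cdots S_{k,k+1}$ and $W_k=S_{k,k-1}\cdots S_{k1}$.
\end{lemma}
\begin{proof}
In the chosen branch, \eqref{e:iota} reads
\begin{align*}
\iota_{k'k}f&=S_{k'(k+1)'}\cdots S_{k'm'}\;S_{k'm}\cdots S_{k',k+1}\;f\bC,\\
\iota_{kk'}f&=S_{k,k-1}\cdots S_{k1}\;S_{k1'}\cdots S_{k(k-1)'}\;f\bC .
\end{align*}
Equation \eqref{e:C} gives $S_{k'a}C_{k'k}=S_{ak}C_{k'k}$ and $S_{ka'}C_{k'k}=S_{a'k'}C_{k'k}$. Applied twice it gives
\begin{equation}\label{e:CC}
S_{a'b'}\bC=S_{ab}\bC .
\end{equation}
Each of these substitutions reverses the order of a product. In the first line the mixed factors become $U_k^{-1}$. The primed ones commute with $U_k^{-1}f$ and act on $\bC$ as $U_k$. In the second line the mixed factors become $S_{(k-1)'k'}\cdots S_{1'k'}$, which commutes with $f$ and acts on $\bC$ as $W_k^{-1}$.
\end{proof}

\begin{lemma}[Two and four particles]\label{lem:24}
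~
\begin{enumerate}
\item For $A\in\End V$ and $k\in\mathbb Z$, the function $x_1^kA$ is the diagonal value of an element of $M_2$ if and only if $A_1C_{12}=(-1)^kA_2C_{12}$.
\item The diagonal values of the spin zero elements of $M_4$ are exactly the functions $2\sinh\theta\;S(\theta)^{-1}\dot S(\theta)$ with $\dot S\in\cD$, where $\theta=\theta_{12}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (1) says that the section $x_1^kA_1C_{1'1}$ over $Z_{1'1}$ is symmetric. If it is, we extend it to $T_2$ and average.

For (2), let $Y=Z_{1'1}\cap Z_{2'2}$. The walls cut it into the halves $Y_\pm=\{\pm\Im(x_1/x_2)>0\}$. Its stabiliser in $\mathfrak S_4$ is generated by $\tau=(1\,2)(1'\,2')$, which exchanges the halves, and by $\gamma=(1\,2\,1'\,2')$, which acts on $Y_+$ by $\theta\mapsto\ii\pi-\theta$. A $\tau$-invariant function of spin zero on $Y_+\cup Y_-$ can be written uniquely as
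\[
2\sinh\theta\;\dot S_{12}(\theta)\bC\ \text{ on }Y_+,\qquad -2\sinh\theta\;\dot S_{21}(-\theta)\bC\ \text{ on }Y_- .
\]
Invariance under $\gamma$ means $\dot S_{12}(\theta)\bC=\dot S_{21'}(\ii\pi-\theta)\bC$, which is the linearisation of \eqref{e:C}. Across real $\theta$ the prescribed jump is $S_{12}S_{1'2'}$. By \eqref{e:CC} this amounts to
\[
\dot S_{12}(\theta)=-S_{12}(\theta)\dot S_{21}(-\theta)S_{12}(\theta),
\]
the linearisation of \eqref{e:U}. The jump across $\Im\theta=\pi$ is the image of this one under $\gamma$. The diagonal branch is $S_{12}^{-1}$ times the branch on $Y_+$.

A symmetric section vanishes where $x_i=x_j$. Indeed, at a generic such point symmetry gives $F_+=\flip_{ij}F_-$, while \eqref{e:jump} gives $F_+=-\flip_{ij}F_-$. So the function $\dot S$ obtained from an element of $M_4$ has no pole at $0$ or $\ii\pi$, and lies in $\cD$.

Conversely, $\dot S\in\cD$ defines a tempered section over $Y$ that is invariant under the stabiliser and vanishes where $x_1=\pm x_2$. This is where $Y$ meets its two other images under $\mathfrak S_4$. The three surfaces are pairwise transverse in $\{e_1=0\}\subset T_4$ and have no common point. By Lemma \ref{lem:glue} the three images of the section extend to $\{e_1=0\}$, and then to $T_4$. We average over $\mathfrak S_4$ and project to spin zero.
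\end{proof}

\section{Homotopies for the integrals of motion}\label{sec:homotopies}

For odd $s\in\mathbb Z$, the commutator with the integral of motion of spin $s$ acts on fields, up to normalisation, by
\[
(I_sF)_n=p_sF_n,\qquad p_s=x_1^s+\dots+x_n^s .
\]
This preserves \eqref{e:res}. The operators $I_{\pm1}$ are the light-cone derivatives, so the total derivatives form the subspace $\partial\cF=I_1\cF+I_{-1}\cF$. We write $\equiv$ for equality modulo $\partial\cF$.

\subsection{The horizontal complex of local fields}
The following definition is that of \cite[(2.6) and (6.1)]{SZ17}.

\begin{definition}
A field $F$ of spin zero is \emph{integrable} if $I_sF\in\partial\cF$ for all odd $s$. The tangent space $\Tint$ is the image of the integrable fields in $\cF/\partial\cF$.
\end{definition}

Let $\Lambda_1=\{-1,1\}$, let $\Lambda_3=\{-1,1,3\}$, and let $\Lambda_\infty$ be the set of odd integers. The operators $I_s$ define complexes $K_\Lambda(\cF)$, in which
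\begin{equation}\label{e:components}
\begin{aligned}
du(-1,1)&=I_{-1}u(1)-I_1u(-1),\\
dc(-1,1,s)&=I_sc(-1,1)+I_{-1}c(1,s)-I_1c(-1,s).
\end{aligned}
\end{equation}
Thus $I_3F\in\partial\cF$ if and only if $F=c(-1,1)$ for a cocycle $c\in K^2_{\Lambda_3}(\cF)$. Coboundaries give total derivatives.

We write $c_n$ for the $n$-particle part of a cochain. We say that $c$ has spin $\sigma$ if $c(s_1,\dots,s_j)$ has spin $\sigma+s_1+\dots+s_j$. The projections onto a given spin and a given parity commute with $d$. We use them without comment to make lifts and primitives homogeneous.

\begin{proposition}\label{prop:exact}
Let $\Lambda=\Lambda_\infty$ and $j\ge1$, or let $\Lambda=\Lambda_3$ and $j\in\{1,2\}$.
\begin{enumerate}
\item A cocycle $c\in K^j_\Lambda(M_n)$, with $n\ge1$, is a coboundary if $n$ is odd, if $n>2j$, or if $n$ is even and $\dg c=0$.
\item Every element of $M_2$ is the component $c(1)$ of a $1$-cocycle. Every element of $M_4$ is the component $c(-1,1)$ of a $2$-cocycle.
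\item A $j$-cocycle with values in odd fields is a coboundary. A cocycle $c\in K^j_\Lambda(\cF^{\ge2j})$ with $\dg{c_{2j}}=0$ is the coboundary of an element of $K^{j-1}_\Lambda(\cF^{\ge2j})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Newton's identities give an equality of ideals
\[
(p_1,p_3,\dots,p_{2k-1})=(e_1,e_3,\dots,e_{2k-1}),
\]
where $e_r=0$ for $r>n$. Moreover $p_{-1}=e_{n-1}/e_n$. For $n=2m$ the ideal $\mathfrak j_m=(e_1,e_3,\dots,e_{2m-1})$ is prime. Its zero set consists of the multisets $\{\pm x_1,\dots,\pm x_m\}$, so it contains all $p_s$ with $s$ odd. The ideal generated by $(p_s)_{s\in\Lambda}$ is therefore as follows.
\begin{itemize}
\item For $\Lambda_\infty$ it is $R_n$ if $n$ is odd. If $n=2m$ it is $\mathfrak j_m$, generated by the regular sequence $p_1,p_3,\dots,p_{2m-1}$.
\item For $\Lambda_3$ it is $(e_1,e_3,e_{n-1})$. This is the same ideal as before if $n\le4$. If $n\ge5$, the sequence $p_1,p_3,p_{-1}$ is regular.
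\end{itemize}
For $n=4$ we can also use the regular sequence $p_{-1},p_1$.

Suppose that $g\in M_{2m}$ has $\dg g=0$. By analytic continuation $g$ vanishes on $\bigcap_kZ_{k'k}$. At a multiset with distinct entries, the fibre of $M_{2m}$ is the fibre of $E_{2m}$ at any ordering of that multiset. So the image of $g$ in the projective module $M_{2m}/\mathfrak j_mM_{2m}$ over the domain $R_{2m}/\mathfrak j_m$ vanishes on a dense set. Hence $g\in\mathfrak j_mM_{2m}$. Now (1) and (2) follow from Lemma \ref{lem:koszul}.

Part (3) is a homological perturbation argument; compare \cite{Cra04}. By Theorem \ref{thm:extension} we can identify $\cF$ with $\prod_nM_n$ as a filtered vector space, respecting parity. Then $d$ is the product $d_0$ of the differentials of the $K_\Lambda(M_n)$, plus a term that raises $n$. Choose a linear map $h$ of degree $-1$ that preserves $n$ and satisfies $d_0hd_0=d_0$. If the leading term of a cocycle is $d_0$-exact, then $1-dh$ sends it to a cocycle of strictly higher filtration. By (1) this applies to $c$ and to all its iterates. So the series
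\[
b=h\sum_{k\ge0}(1-dh)^kc
\]
is finite at each particle number, and $db=c$.
\end{proof}

By (3), the odd part of a field with $I_3F\in\partial\cF$ is a total derivative. \emph{From now on all fields in our constructions are even.}

\subsection{The first obstruction}
The diagonal value in Proposition \ref{prop:exact}(3) can be computed from residues alone. Define the scalar $1$-cochain $v(x)$ by $v(x)(s)=sx^s$, and put $v_k=v(x_k)$. By the Vandermonde determinant, $v_1,v_2,v_3$ are independent on $\Lambda_3$ for distinct real $\theta_k$. Note also that
\begin{equation}\label{e:sinh}
(v_1\wedge v_2)(-1,1)=2\sinh\theta_{12}.
\end{equation}

\begin{lemma}\label{lem:obstruction}
Let $\Lambda\subset\Lambda_\infty$ be arbitrary.
\begin{enumerate}
\item A cocycle $c\in K_\Lambda(M_{2m})$ satisfies $v_k\wedge\dg c=0$ for $1\le k\le m$.
\item Let $m\ge2$, and let $c\in K_\Lambda(\cF^{\ge2m-2})$ satisfy $(dc)_{2m-2}=0$. Then
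\begin{equation}\label{e:obstruction}
\dg{(dc)_{2m}}=-\sum_{k=1}^mv_k\wedge\rho_k\dg{c_{2m-2}}_{\hat k},
\end{equation}
where $\hat k$ indicates that the $k$-th variable and tensor factor are omitted.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $p_s=\sum_lx_l^s(1-e^{s\epsilon_l})$, we have $p=-\sum_l\epsilon_lv_l+O(\epsilon^2)$. Claim (1) is the linear term of $p\wedge c=0$.

In (2), $c_{2m-2}$ and $(dc)_{2m}$ have no poles, by Theorem \ref{thm:extension}. Near a diagonal point the only poles of $c_{2m}$ are $\epsilon_k=0$, and by \eqref{e:res} their residues are holomorphic. Hence $c_{2m}=\sum_kr_k/\epsilon_k$, with $r_k$ holomorphic and equal to $\rho_k\dg{c_{2m-2}}_{\hat k}$ at $\epsilon=0$. Letting $\epsilon\to0$ along a generic ray gives
\[
\dg{(dc)_{2m}}=-\sum_{k,l}\frac{\epsilon_l}{\epsilon_k}\,v_l\wedge\rho_k\dg{c_{2m-2}}_{\hat k}.
\]
The terms with $l\ne k$ vanish by (1).
\end{proof}

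For $m=2$, Lemma \ref{lem:rho} gives
\begin{equation}\label{e:rho2}
\rho_1f=S_{12}^{-1}fS_{12}-f,\qquad\rho_2f=f-S_{12}^{-1}fS_{12}.
\end{equation}

\begin{proposition}[Conserved currents]\label{prop:currents}
For every odd $s$ there is a cocycle $J^s\in K^1_{\Lambda_\infty}(\cF^{\ge2})$ of spin $s$ with $\dg{J^s_2}=x_1^sv_1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:24} and Proposition \ref{prop:exact}(2) there is a $1$-cocycle with values in $M_2$ whose component at $1$ has diagonal value $x_1^{s+1}$. By Lemma \ref{lem:obstruction}(1) its full diagonal value is $x_1^sv_1$. Lift it to $c\in K^1_{\Lambda_\infty}(\cF^{\ge2})$. Then $dc$ has values in $\cF^{\ge4}$, and $\dg{(dc)_4}=0$ by \eqref{e:obstruction}, since $\rho_k$ kills scalars. So $dc=db$ with $b\in K^1_{\Lambda_\infty}(\cF^{\ge4})$, and we take $J^s=c-b$.
\end{proof}

The identity $I_{-1}J^s(1)=I_1J^s(-1)$ is the continuity equation. We fix these currents and set $\Theta=-J^1(-1)$, which plays the role of the trace of the stress tensor. Let $dt_s$ be the scalar $1$-cochain $r\mapsto\delta_{rs}$. Then $dt_s\wedge J^s$ is a cocycle of spin zero, and $\Theta=(dt_1\wedge J^1)(-1,1)$. By \eqref{e:components}, $\Theta$ is integrable. It satisfies $\Theta_0=0$ and $\dg{\Theta_2}=1$.

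\begin{proposition}[Deformation cocycles]\label{prop:cocycles}
Let $\Lambda$ be $\Lambda_3$ or $\Lambda_\infty$. Every cocycle $c\in K^2_\Lambda(\cF^{\ge4})$ of spin zero satisfies
\begin{equation}\label{e:c4}
\dg{c_4}=S^{-1}\dot S\;v_1\wedge v_2
\end{equation}
for a unique $\dot S\in\cT$. Every $\dot S\in\cT$ arises in this way, and it determines $c$ up to a coboundary.
\end{proposition}
\begin{proof}
Let $c\in K^2_\Lambda(\cF^{\ge4})$ be any cochain of spin zero with $(dc)_4=0$. Lemma \ref{lem:obstruction}(1), Lemma \ref{lem:24} and \eqref{e:sinh} give \eqref{e:c4} with $\dot S\in\cD$. By Proposition \ref{prop:exact}(2) and Theorem \ref{thm:extension}, every $\dot S\in\cD$ occurs for such a cochain. Put $g=S^{-1}\dot S$. Then \eqref{e:obstruction} reads
\[
\dg{(dc)_6}=-(\rho_1g_{23}-\rho_2g_{13}+\rho_3g_{12})\,v_1\wedge v_2\wedge v_3 .
\]
By Lemma \ref{lem:rho} the expression in brackets equals
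\begin{multline*}
\big((S_{13}S_{12})^{-1}g_{23}S_{13}S_{12}+S_{12}^{-1}g_{13}S_{12}+g_{12}\big)\\
-\big((S_{13}S_{23})^{-1}g_{12}S_{13}S_{23}+S_{23}^{-1}g_{13}S_{23}+g_{23}\big).
\end{multline*}
The two lines are $L^{-1}\dot L$ for $L=S_{23}S_{13}S_{12}$ and for $L=S_{12}S_{13}S_{23}$, respectively. Thus $\dg{(dc)_6}=0$ if and only if $\dot S\in\cT$. This proves the first claim.

For existence it suffices to take $\Lambda=\Lambda_\infty$. If $\dot S\in\cT$, Proposition \ref{prop:exact}(3) with $j=3$ gives $dc=db$, where $b$ has values in $\cF^{\ge6}$. Then $c-b$ is the required cocycle. Uniqueness is Proposition \ref{prop:exact}(3) with $j=2$.
\end{proof}

\begin{definition}\label{def:X}
For $\dot S\in\cT$ put $O_{\dot S}=c(-1,1)$, where $c\in K^2_{\Lambda_\infty}(\cF^{\ge4})$ is a cocycle of spin zero satisfying \eqref{e:c4}. For odd $s>0$ put $X_s=O_{\sinh(s\theta)S}$.
\end{definition}

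By \eqref{e:components} the field $O_{\dot S}$ is integrable. Its class in $\Tint$ depends only on $\dot S$, and does so linearly.

\section{The space of integrable theories revisited}\label{sec:tangent}

\subsection{The tangent space}
It remains to analyse the two-particle part of a deformation. The first lemma will show that the mass shift is the same for all particles.

\begin{lemma}\label{lem:scalar}
Let $A,B\in\End V$ and $b(\theta)=e^{3\theta/2}A+e^{-\theta/2}B$. If $S(\theta)$ commutes with $b(\theta)\otimes1+1\otimes b(-\theta)$ for all real $\theta$, then $A$ and $B$ are scalars.
\end{lemma}
\begin{proof}
The commutant of the unitary matrix $S(\theta)$ contains the scalars and is closed under adjoints. So we may assume that $A$ and $B$ are Hermitian and traceless. By Rellich's theorem \cite[Chapter II, \S6]{Kat76}, near $\theta=0$ there is an analytic orthonormal eigenbasis $u_i(\theta)$ of $b(\theta)$, with eigenvalues $\mu_i(\theta)$. The matrix element of $S(\theta)$ from $u_i(\theta)\otimes u_j(-\theta)$ to $u_j(\theta)\otimes u_i(-\theta)$ is $-1$ at $\theta=0$, so it is nonzero nearby. Therefore
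\[
\mu_i(\theta)+\mu_j(-\theta)=\mu_j(\theta)+\mu_i(-\theta).
\]
Summing over $j$ shows that each $\mu_i$ is even. Hence
\[
\tr b(\theta)^2=e^{3\theta}\tr A^2+2e^\theta\tr AB+e^{-\theta}\tr B^2
\]
is even. This forces $A=0$, and then $B=0$.
\end{proof}

\begin{lemma}[Total derivatives]\label{lem:trivial}
Let $G\in\cF^{\ge4}$ have spin zero, with $\dg{G_4}=2\sinh\theta\,S^{-1}\dot S$. If $\alpha\one+\beta\Theta+G\equiv0$, then $\alpha=\beta=0$ and $\dot S\in\cB$. Conversely, $O_{\dot S}\equiv0$ for all $\dot S\in\cB$.
\end{lemma}
\begin{proof}
Write the field as $du(-1,1)$, with $u\in K^1_{\Lambda_1}(\cF)$ of spin zero. The components of $u$ have spin $\pm1$, so $u_0=0$ and $u_2$ has no poles. The zero-particle part gives $\alpha=0$. The diagonal value of the two-particle part gives $\beta=0$, because $p_{\pm1}$ vanish on the diagonal.

Now $(du)_2=0$, so Lemma \ref{lem:obstruction}(1) gives $\dg{u_2}=Av_1$. The matrix $A$ is constant by homogeneity, and $(A_1+A_2)C_{12}=0$ by Lemma \ref{lem:24}. Equations \eqref{e:obstruction} and \eqref{e:rho2} yield
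\begin{equation}\label{e:gauge}
\dg{(du)_4}=S^{-1}[S,A_1+A_2]\;v_1\wedge v_2 .
\end{equation}
Thus $\dot S\in\cB$.

Conversely, given such an $A$, choose a cocycle in $K^1_{\Lambda_\infty}(M_2)$ with diagonal value $Av_1$, as in the proof of Proposition \ref{prop:currents}. Lift it to a cochain $u$ of spin zero. Then $du$ is a cocycle with values in $\cF^{\ge4}$ that satisfies \eqref{e:gauge}. So $O_{[S,A_1+A_2]}\equiv du(-1,1)\equiv0$.
\end{proof}

We can now state the main result.

\begin{theorem}[Classification of integrable deformations]\label{thm:main}
Let $S$ be an admissible S-matrix. For a local field $F$ of spin zero the following are equivalent:
\begin{enumerate}
\item $I_3F\in\partial\cF$;
\item $F$ is integrable;
\item $F\equiv\alpha\one+\beta\Theta+O_{\dot S}$ for some $\alpha,\beta\in\CC$ and $\dot S\in\cT$.
\end{enumerate}
The formula in (3) defines an isomorphism
\[
\CC\oplus\CC\oplus\cT/\cB\;\cong\;\Tint .
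\]
Moreover, if $F$ is integrable, $F_0=F_2=0$ and $\dg{F_4}=2\sinh\theta\,S^{-1}\dot S$, then $\dot S\in\cT$ and $F\equiv O_{\dot S}$.
\end{theorem}
\begin{proof}
We have seen that (3) implies (2), which implies (1). Assume (1). We discard the odd part of $F$ and write $F=c(-1,1)$, where $c\in K^2_{\Lambda_3}(\cF)$ is an even cocycle of spin zero. The other two components of $c$ have spins $2$ and $4$, so their zero-particle parts vanish. After subtracting $\alpha\one$ from $F$, with $\alpha=F_0$, the cocycle has values in $\cF^{\ge2}$.

By Lemma \ref{lem:obstruction}(1) and homogeneity,
\[
\dg{c_2}=w(x_1)\wedge v_1,\qquad w(x)=xB\,dt_1+x^3B'\,dt_3,
\]
for constant $B,B'\in\End V$. Since $dc=0$, equations \eqref{e:obstruction} and \eqref{e:rho2} show that $S_{12}$ commutes with
\[
v_1\wedge v_2\wedge\big(w(x_1)\otimes1+1\otimes w(x_2)\big).
\]
Put $x_1=x_2^{-1}=e^{\theta/2}$, so that $(v_1\wedge v_2)(-1,3)=6\sinh2\theta$. The value of the last display at $(-1,1,3)$ is then $2\sinh\theta\,\big(b(\theta)\otimes1+1\otimes b(-\theta)\big)$, where
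\[
b(\theta)=e^{3\theta/2}(B'-3B)-3e^{-\theta/2}B .
\]
By Lemma \ref{lem:scalar}, $B=\beta$ and $B'=\beta'$ are scalars.

Subtract $\beta\,dt_1\wedge J^1+\beta'\,dt_3\wedge J^3$ from $c$. This subtracts $\beta\Theta$ from $F$ and makes $\dg{c_2}=0$. By Proposition \ref{prop:exact}(1) and Theorem \ref{thm:extension}, we can subtract a coboundary so that $c$ has values in $\cF^{\ge4}$. Proposition \ref{prop:cocycles} now gives $c(-1,1)\equiv O_{\dot S}$ with $\dot S\in\cT$. This proves (3).

The map $\CC\oplus\CC\oplus\cT\to\Tint$ is thus surjective, and its kernel is $\cB$ by Lemma \ref{lem:trivial}. For the last claim, write $F\equiv\alpha\one+\beta\Theta+O_{\dot S'}$. Lemma \ref{lem:trivial}, applied to the even part of $O_{\dot S'}-F$, gives $\alpha=\beta=0$ and $\dot S'-\dot S\in\cB$.
\end{proof}

\begin{corollary}\label{cor:SZ}
The classes of $X_1,X_3,X_5,\dots$ are linearly independent. They span a subspace of $\Tint$ of codimension at most $(\dim V)^4+\nu+1$.
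\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:CDD}.
\end{proof}

\begin{remark}[The fields $X_s$]
In \cite{SZ17} the $X_s$ are described in two ways: as point-split products of currents, and as the solutions of the form factor equations that generate $\delta S\propto\sinh(s\theta)S$. Definition \ref{def:X} follows the second description, and we do not construct operator products. By the last part of Theorem \ref{thm:main}, any integrable field with $F_0=F_2=0$ and $\dg{F_4}\propto\sinh\theta\sinh s\theta$ is a multiple of $X_s$ modulo derivatives. This is the diagonal value found in \cite{LP16} for the sinh-Gordon operators, where for $s=1$ one first subtracts multiples of $\one$ and of the trace of the stress tensor.
\end{remark}

\subsection{Three models}
We now determine the additional directions in the standard examples. Equations \eqref{e:U}--\eqref{e:YB}, unitarity and regularity are classical for these S-matrices; see \cite{ZZ79} for the last two. We indicate why the analytic conditions hold.

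\emph{The sinh-Gordon model} has $V=\CC$ and
\[
S(\theta)=\frac{\sinh\theta-\ii\kappa}{\sinh\theta+\ii\kappa},\qquad 0<\kappa\le1 .
\]
It has no poles near the physical strip and approaches $1$ exponentially.

\emph{The repulsive sine-Gordon model} has $V=\CC u_+\oplus\CC u_-$ and $C=u_+\otimes u_-+u_-\otimes u_+$. An operator that commutes with the $U(1)$ action $u_\pm\mapsto e^{\pm\ii\varphi}u_\pm$ is given by six weights:
\[
u_\pm\otimes u_\pm\mapsto a_\pm\,u_\pm\otimes u_\pm,\qquad u_\pm\otimes u_\mp\mapsto b_\pm\,u_\pm\otimes u_\mp+c_\pm\,u_\mp\otimes u_\pm .
\]
For any function $a$, the six-vertex weights
\begin{equation}\label{e:sixvertex}
a_\pm=a,\qquad b_\pm=\frac{a\sinh\lambda\theta}{\sinh\lambda(\eta-\theta)},\qquad c_\pm=\frac{a\,e^{\pm\gamma\theta}\sinh\lambda\eta}{\sinh\lambda(\eta-\theta)}
\end{equation}
solve \eqref{e:YB}. The S-matrix has $\eta=\ii\pi$, $\gamma=0$, coupling $\lambda=1/\xi\in(0,1)$, and
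\[
a(\theta)=-\exp\left(\ii\int_0^\infty\frac{\sin k\theta\;\sinh\frac{\pi(\xi-1)k}2}{k\cosh\frac{\pi k}2\,\sinh\frac{\pi\xi k}2}\,dk\right).
\]
The integral converges for $|\Im\theta|<\pi$. Its derivative is the Fourier transform of a function analytic near the real axis, and decays exponentially in every smaller strip. Together with \eqref{e:C}, this shows that $S$ is admissible and that $\nu=0$.

\emph{The $O(N)$ sigma model}, $N\ge3$, has $V=\CC^N$ with the standard tensor $C$, and $S=\sigma_1\mathsf K+\sigma_2+\sigma_3\flip$. Here $\mathsf K$ is $N$ times the orthogonal projection onto $C$, and
\[
\sigma_3(\theta)=\sigma_1(\ii\pi-\theta)=-\frac{2\pi\ii\,\sigma_2(\theta)}{(N-2)\theta},\qquad\sigma_2(\theta)=Q(\theta)Q(\ii\pi-\theta),
\]
\[
Q(2\pi\ii z)=\frac{\Gamma(z+\frac1{N-2})\,\Gamma(z+\frac12)}{\Gamma(z)\,\Gamma(z+\frac12+\frac1{N-2})}.
\]
Stirling's formula gives $S=1+O(1/\theta)$ in sectors around the real axis, so $S'=O(\theta^{-2})$. The only zeros of $\sigma_2$ in the physical strip are $0$ and $\ii\pi$, where $S$ is finite and nonzero. Thus $S$ is admissible and $\nu=0$.

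A compact group that preserves $S$ and $C$ acts on $\cF$. By averaging we can take $\Theta$ invariant. The isomorphism of Theorem \ref{thm:main} is then equivariant, by the uniqueness in Proposition \ref{prop:cocycles}.

\begin{theorem}\label{thm:examples}
With $s$ running over the positive odd integers, the following fields form bases.
\begin{enumerate}
\item For $\Tint$ in the sinh-Gordon model: $\one$, $\Theta$, $O_{\partial_\kappa S}$ and the $X_s$.
\item For the $U(1)$-invariant part of $\Tint$ in the repulsive sine-Gordon model: $\one$, $\Theta$, $O_{\partial_\lambda S}$ and the $X_s$.
\item For the $O(N)$-invariant part of $\Tint$ in the $O(N)$ sigma model: $\one$, $\Theta$ and the $X_s$.
\end{enumerate}
\end{theorem}
\begin{proof}
In all three cases $\cB=0$, so we have to compute the invariant part of $\cT$.

(1) Let $\dot S=\phi S$. The function $(\sinh^2\theta+\kappa^2)\phi$ is holomorphic on the physical strip. By the proof of Proposition \ref{prop:CDD} it is a combination of the $\sinh s\theta$, that is, an odd polynomial in $\sinh\theta$. Dividing, $\phi$ is such a polynomial plus a multiple of
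\[
\partial_\kappa\log S=\frac{-2\ii\sinh\theta}{\sinh^2\theta+\kappa^2}.
\]

(2) For an invariant $\dot S$, the linearisation of \eqref{e:C} says that
\[
\dot a_+(\theta)=\dot a_-(\theta)=\dot b_\pm(\ii\pi-\theta),\qquad\dot c_+(\theta)=\dot c_-(\ii\pi-\theta).
\]
By Lemma \ref{lem:taylor}, $\dot S(0)$ is a multiple of $S(0)$. So $H(\dot S)$ is determined by the variations of the three derivatives $(b/a)'(0)$ and $(c_\pm/a)'(0)$. In the family \eqref{e:sixvertex} these derivatives are $\lambda/\sinh\lambda\eta$ and $\lambda\coth\lambda\eta\pm\gamma$. Their Jacobian in $(\lambda,\eta,\gamma)$ is $\pm2\lambda^2/\sinh\lambda\eta\ne0$. By Lemma \ref{lem:taylor} again, $\dot S$ is the sum of some $\phi S$ and a tangent vector $(\dot\lambda,\dot\eta,\dot\gamma)$ to that family.

At $\theta=\ii\pi/2$, crossing forces the variations of $\log(b/a)$ and $\log(c_+/c_-)$ to vanish. They are $-\dot\eta\lambda\coth(\ii\pi\lambda/2)$ and $\ii\pi\dot\gamma$. Since $0<\lambda<1$, we get $\dot\eta=\dot\gamma=0$. Then $\dot S-\dot\lambda\,\partial_\lambda S$ lies in $\cC$ by Proposition \ref{prop:CDD}. Finally $\partial_\lambda S\notin\cC$, because $H(\partial_\lambda S)\ne0$.

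(3) An invariant $\dot S$ is a variation of $\sigma_1,\sigma_2,\sigma_3$. For $N\ge3$, equation \eqref{e:YB} amounts to the following relations \cite{ZZ79}, in which the three factors of each product have the arguments $u$, $u+v$, $v$:
\begin{gather*}
\sigma_2\sigma_3\sigma_3+\sigma_3\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3,\qquad
\sigma_2\sigma_1\sigma_1+\sigma_3\sigma_2\sigma_1=\sigma_3\sigma_1\sigma_2,\\
\sigma_1(N\sigma_3+\sigma_2+\sigma_1)\sigma_1+\sigma_1\sigma_3(\sigma_2+\sigma_3)+(\sigma_2+\sigma_3)\sigma_3\sigma_1=\sigma_3\sigma_1\sigma_3 .
\end{gather*}
We solve them for $S+\varepsilon\dot S$, with $\varepsilon^2=0$. Put $f=\sigma_2/\sigma_3$ and $g=\sigma_2/\sigma_1$. The first two relations read
\[
f(u)+f(v)=f(u+v),\qquad f(u)+g(u+v)=g(v).
\]
So $f$ is linear and $g=g_0-f$ for a constant $g_0$. After clearing denominators, the third relation becomes $N+2g_0-2=0$. Crossing gives $g(\theta)=f(\ii\pi-\theta)$, hence $f(\ii\pi)=g_0$. Thus $f$ and $g$ do not vary, and $\dot S$ has the form $\phi S$. It lies in $\cC$ by Proposition \ref{prop:CDD}.
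\end{proof}

\end{document}
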